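# Short proofs of Spreer's theorems on infinite families of cyclic combinatorial manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreer characterised the cyclic combinatorial 3-manifolds that extend to an infinite family when the last entry of every difference cycle is increased. We prove this theorem in a few lines, without auxiliary lemmas, by examining the link of one edge. The proof extends the characterisation to every dimension $d\ge 2$. We also give a short proof, without diagrams, that his neighborly complexes $L_k$ triangulate the lens spaces $L(k^2+4k+3,k+2)$.

## 1. Results and previous work

A *combinatorial $d$-manifold* is a simplicial complex whose vertex links are PL $(d-1)$-spheres. Its edge links are then $(d-2)$-spheres. For $d=3$ this says that the tetrahedra around an edge form a single cycle.

For positive integers $a^0,\dots,a^d$ with sum $n$, the *difference cycle* $(a^0:\dots:a^d)$ is the complex generated by the translates in $\mathbb Z_n$ of the simplex
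$$\{0,\ a^0,\ a^0+a^1,\ \dots,\ a^0+\dots+a^{d-1}\}.$$
For a union $M=\bigcup_i(a_i^0:\dots:a_i^d)$ of difference cycles on $\mathbb Z_n$, let
$$M_k=\bigcup_i\,(a_i^0:\dots:a_i^{d-1}:a_i^d+k),$$
a complex on $\mathbb Z_{n+k}$.

**Theorem 1.** *Let $d\ge2$ and let $M$ as above be a combinatorial $d$-manifold. Then $M_k$ is a combinatorial manifold for all $k\ge0$ if and only if $a_i^d>n/2$ for all $i$.*

The case $d=3$ is the main theorem of Spreer [1, Theorem 3.1]. He proves sufficiency, in all dimensions, by relabelling a vertex link. His proof of necessity has three parts:

1. a lemma giving the length of the orbit of a simplex;
2. a lemma that counts the faces of a vertex link and uses Euler's formula to find its number of vertices;
3. a comparison showing that two consecutive members of the family have different numbers of link vertices.

The second part does not extend to higher dimensions, where the number of facets of a sphere no longer determines its number of vertices. I know of no other proof of the theorem. Related work includes Lutz's infinite series of cyclic surfaces [4] and a criterion of Burton and Spreer [2] for a different expansion of 3-manifolds.

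**What is new in Theorem 1.** We replace all three parts by one observation: *in one explicit member of the family, an edge joining antipodal vertices has a disconnected link.* This also gives necessity beyond dimension 3. The critical member already appears in Spreer's comparison, and our proof of sufficiency is his relabelling written with signed labels.

We also reprove the principal construction of that paper [1, Theorem 5.3].

**Theorem 2 (Spreer).** *For $k\ge0$, let $L_k$ be the union of the difference cycles*
$$(1:1:1:11+4k),\quad(1:2:4:7+4k),\quad(1:4:2:7+4k),\quad(1:4:7+4k:2)$$
*and, for $0\le i\le k$,*
$$(2:5+2i:2:5+4k-2i),\qquad(4:2+2i:4:4+4k-2i).$$
*Then $L_k$ is a combinatorial 3-manifold with $14+4k$ vertices, any two of which span an edge. It is homeomorphic to $L(k^2+4k+3,k+2)$.*

The proof in [1] checks the manifold property on a drawing of the vertex link. It then draws a Heegaard torus with $4k^2+24k+35$ quadrilaterals and $8k+28$ triangles, and reads off a curve whose length is quadratic in $k$.

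**What is new in the proof of Theorem 2.** Two bistellar moves and their translates exhibit $L_k$ as a surgery on the Hopf link. One homology relation, independent of $k$, then identifies the lens space. Spreer remarks that $L_k$ can be modified to a sphere. We construct such a sphere first and deduce the theorem from it.

The two proofs are independent, and neither uses any result of [1]. The computer census of manifolds with at most 22 vertices in [1] is a separate result and is not reproved here.

## 2. Proof of Theorem 1

Regard $\sigma_i=\{0,a_i^0,\dots,a_i^0+\dots+a_i^{d-1}\}$ as a set of integers. The facets of $M_k$ are the translates of the $\sigma_i$ modulo $n+k$. Let
$$s=\max_i\,(n-a_i^d)$$
be the largest element of any $\sigma_i$. The condition in the theorem says that $n>2s$.

**Suppose $n>2s$.** The facets of $M_k$ containing $0$ are the reductions of the sets $\sigma_i-v$ with $v\in\sigma_i$. These sets do not depend on $k$. They lie in $[-s,s]$, where reduction modulo $n+k$ is injective. So $0$ has isomorphic links in $M_k$ and $M$, and by cyclic symmetry $M_k$ is a combinatorial manifold.

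**Suppose $n\le 2s$.** Take $k=2s-n$, so that $M_k$ has vertex set $\mathbb Z_{2s}$. Every facet lies in a half-circle $[t,t+s]$. Hence a facet containing the antipodal vertices $0$ and $s$ lies in $[0,s]$ or in $[s,2s]$. Both cases occur: take $\sigma_i$ and $\sigma_i+s$, where $s\in\sigma_i$. These two half-circles share only $0$ and $s$, so the link of the edge $\{0,s\}$ is disconnected. For $d\ge3$ it is therefore not a $(d-2)$-sphere, and $M_k$ is not a combinatorial manifold.

This proves the theorem for $d\ge3$, which includes Spreer's case. For $d=2$, suppose that $r$ distinct sets $\sigma_i$ contain $s$. The edge $\{0,s\}$ then lies in $2r$ triangles of $M_k$ and in $r$ triangles of $M_{k+1}$. These numbers cannot both equal $2$. ∎

**Remark 1.** The same argument applies to negative $k$. In an infinite family, all members with more than $2s$ vertices are manifolds, and the member with $2s$ vertices is not. So the family starts at exactly $2s+1$ vertices. This recovers the parity statement [1, Corollary 3.4] for every $d\ge2$.

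**Remark 2.** For completeness, here is Spreer's relabelling for his more general sufficient condition [1, Theorem 3.5]. Let the entries grow as $a_i^j+\ell_i^jk$, with integers $\ell_i^j\ge0$ satisfying $\sum_j\ell_i^j=\ell$ and $(\ell+1)a_i^j>\ell_i^jn$. A vertex of the link of $0$ has the form $A+Bk$, where $A$ and $B$ are the sums of the $a_i^j$ and the $\ell_i^j$ over the same nonempty proper cyclic interval of indices $j$. Summing the hypothesis over this interval and over its complement gives $Bn<(\ell+1)A<(B+1)n$. Thus the strictly increasing map $A\mapsto A+k\lfloor(\ell+1)A/n\rfloor$ is an isomorphism of links.

## 3. Proof of Theorem 2

Put $q=k+2$, $m=2q+3$ and $n=2m=14+4k$. We abbreviate $\{0,1,3,7\}$ to $0137$, and so on. We write $\langle\sigma\rangle$ for the complex generated by all translates of $\sigma$. The *length* of an edge is the cyclic distance between its ends.

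Besides elementary PL topology, we use three standard facts (see [5]).

* A simple closed curve on the boundary of a solid torus that generates the first homology of the solid torus is isotopic in it to the core.
* The exterior of the Hopf link is a torus times an interval, and the two meridians form a basis of its first homology.
* Let a solid torus have meridian $\alpha$ and longitude $\lambda$. Attaching a second solid torus with meridian $\pm(p\lambda+q\alpha)$ gives $L(p,q)$.

In our notation $L_k=X\cup T$, where
$$X=\langle0123\rangle\cup\langle0137\rangle\cup\langle0157\rangle\cup\langle0237\rangle\cup\bigcup_{j=7,9,\dots,m}\langle0,2,j,j+2\rangle,$$
$$T=\bigcup_{j=3}^{q+1}\langle0,4,2j,2j+4\rangle .$$
The complex $T$ is the disjoint union of a part $T_0$ on the even vertices and a part $T_1=T_0+1$ on the odd vertices.

### Step 1. Standard solid tori

The following subcomplexes of the cyclic 4-polytope are well known; see [3] and [2, §2.4]. We include a proof of the properties we need.

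**Lemma.** *For $2\le r\le q$, the complex $B_r=\bigcup_{j=2}^r\langle0,1,j,j+1\rangle$ on $\mathbb Z_m$ is a solid torus with boundary $\langle0,1,r+1\rangle\cup\langle0,r,r+1\rangle$. The triangle $012$ is a meridian disc of $B_2$.*

*Proof.* Over the integers, the chain of tetrahedra $\{i,i+1,i+2,i+3\}$, $0\le i<m$, is a ball. Since $m\ge7$, reduction modulo $m$ identifies only its two disjoint end triangles. Orienting each tetrahedron in the listed order gives a coherent orientation of the quotient. This proves the claims for $B_2$.

To pass from $B_{r-1}$ to $B_r$, add the translates of $\{0,1,r,r+1\}$ one at a time. The faces $\{0,1,r\}$ and $\{1,r,r+1\}$ lie in $\partial B_{r-1}$, and each triangle of $\partial B_{r-1}$ is used by exactly one translate. The edge $\{0,r+1\}$ and its translates are distinct and new, because $r+1<m/2$. Thus each tetrahedron is attached along a boundary disc. This preserves the PL type and produces the stated boundary. ∎

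Given a closed edge path in $B_r$, write each step as an integer of absolute value less than $m/2$, add the steps, and divide by $m$. This *winding number* $w$ vanishes on boundaries of triangles, since every simplex lies in an arc shorter than $m/2$. It equals $1$ on the path $0\to1\to2\to\dots\to0$. Hence $w\colon H_1(B_r)\to\mathbb Z$ is an isomorphism.

### Step 2. The complex $X$ is the exterior of the Hopf link

In $\mathbb Z_n$, let $C_0$ be the cycle $0\to2\to4\to\dots\to0$, and let $C_1=C_0+1$. Their join
$$J=C_0*C_1=\langle0123\rangle\cup\langle0235\rangle\cup\langle0257\rangle\cup\bigcup_{j=7,9,\dots,m}\langle0,2,j,j+2\rangle$$
is a 3-sphere in which $C_0\cup C_1$ is the Hopf link. Perform all $n$ translates of the bistellar 2–3 move
$$0235,\ 0257\ \longrightarrow\ 0237,\ 0357,\ 2357 .$$
Then, noting that $0135=2357-2$, perform all $n$ translates of
$$0135,\ 0357\ \longrightarrow\ 0137,\ 0157,\ 1357 .$$
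The moves are legal. Since $n\ge14$, each round uses $2n$ distinct tetrahedra and inserts $n$ distinct new edges, of length $4$ in the first round and $6$ in the second. No edge is removed, and the only triangles removed are the translates of $025$ and $035$.

The result is the 3-sphere $X\cup\langle0246\rangle$, in which $C_0\cup C_1$ is still the Hopf link.

Split $\langle0246\rangle$ into its even and odd parts $U_0$ and $U_1$. The map $u\mapsto2u$ identifies $B_2$ with $U_0$. So the $U_i$ are disjoint solid tori, and their boundaries $F_i$ are the even and odd parts of $\langle026\rangle\cup\langle046\rangle$. Write $[a,b,c]$ for the closed path $a\to b\to c\to a$. By the Lemma, the meridians of $U_0$ and $U_1$ are
$$\mu_0=[0,2,4],\qquad\mu_1=[1,3,5].$$

The simple closed curve $C_i\subset F_i$ has winding number $1$ in $U_i$. Hence $(\mu_i,C_i)$ is a basis of $H_1(F_i)$, and $C_i$ is isotopic in $U_i$ to the core. Therefore $X$ is the exterior of the Hopf link, and $(\mu_0,\mu_1)$ is a basis of $H_1(X)$.

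### Step 3. The complex $L_k$ is a Dehn filling of $X$

The facets of $T_0$ are the sets $\{x,x+4,y,y+4\}$ with $x,y$ even and $y-x\notin\{0,\pm2,\pm4\}$. The facets of $B_q$ are the sets $\{u,u+1,v,v+1\}$ with $v-u\notin\{0,\pm1,\pm(q+1)\}$. Since $4(q+1)\equiv-2\pmod n$, the bijection $u\mapsto4u$ from $\mathbb Z_m$ to the even residues identifies $B_q$ with $T_0$.

This map sends the two boundary triangles in the Lemma to $\{0,4,-2\}$ and $\{0,-6,-2\}$, which are translates of $026$ and $046$. Thus $T_i$ is a solid torus with boundary $F_i$.

The list of facets of $X$ shows that every face of $X$ whose vertices all have the same parity lies in $F_0\cup F_1$. So $X\cap T_i=F_i$. Consequently $L_k$ is a combinatorial 3-manifold, obtained by attaching two solid tori to $X$. Any two vertices span an edge, because $X$ contains all edges of odd length and $B_q$ contains all edges on $\mathbb Z_m$.

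The steps $+2$ and $-4$ in $T_0$ correspond to the steps $-(q+1)$ and $-1$ in $B_q$. Therefore, in $T_0$,
$$w(C_0)=-(q+1),\qquad w(\mu_0)=\frac{-2(q+1)-1}{m}=-1 .$$
The meridian of $T_0$ generates the kernel of $w$ on $H_1(F_0)$. By symmetry, the meridian of $T_i$ is
$$\alpha_i=C_i-(q+1)\mu_i\qquad(i=0,1).\tag{1}$$

### Step 4. One homology relation

Write $\sim$ for homology in $X$. Moving a path across two triangles of $X$ gives each of the following relations, and hence all their translates:
$$\begin{aligned}
{}[0,2,5]&\sim[0,3,5]&&\text{across }023\text{ and }235,\\
[0,3,5]&\sim[1,3,5]&&\text{across }013\text{ and }015,\\
[0,2,4]&\sim[2,4,6]&&\text{across }026\text{ and }046.
\end{aligned}$$

As chains, $C_1=\sum_{j\text{ odd}}[0,j,j+2]$. Each triangle $\{0,j,j+2\}$ belongs to $J$. It survives in $X$ unless it is a translate of $035$ or $025$, that is, unless $j=3$ or $j=-5$. Hence
$$C_1\sim[0,3,5]+[-5,-3,0]\sim[1,3,5]+[-4,-2,0]\sim\mu_1+\mu_0 .$$
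Translating by $1$ gives $C_0\sim\mu_0+\mu_1$ as well. In $H_1(X)$, equation (1) now reads
$$\alpha_0=\mu_1-q\mu_0,\qquad\alpha_1=\mu_0-q\mu_1 .$$

Since $X$ is a torus times an interval, $T_0\cup X$ is a solid torus with meridian $\alpha_0$. The class $\mu_0$ is a longitude, because $(\alpha_0,\mu_0)$ is a basis of $H_1(X)$. The meridian of the remaining solid torus $T_1$ satisfies
$$-\alpha_1=(q^2-1)\mu_0+q\alpha_0 .$$
Therefore $L_k\cong L(q^2-1,q)=L(k^2+4k+3,k+2)$. ∎
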